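\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\theo}{\Theta_0}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\aav}{\mathbf{A}}
\newcommand{\glfe}{\mathcal{G}_{\eps}^{\mathrm{GL}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{teo}{Theorem}[section]
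\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The critical current of surface superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Between the second and third critical fields, a type-II cylinder is superconducting only in a thin sheath along its boundary. We determine how large a current this sheath can carry in 2D Ginzburg-Landau theory. In the whole range of fields, and for any smooth simply connected cross-section, the net current of \emph{every} solution of the Ginzburg-Landau equations lies asymptotically between the two extreme values of the 1D model of Abrikosov and Park. No symmetry, minimality or absence of vortices is assumed, and both constants are optimal. We also construct local minimizers whose currents fill the interval from zero to the upper extreme value. Close to the third critical field they fill the entire allowed interval.
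\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec:intro}

When a long type-II superconducting cylinder is placed in a parallel magnetic field between $H_{\mathrm{c}2}$ and $H_{\mathrm{c}3}$, its bulk is normal and a superconducting sheath remains along its surface~\cite{SJdG}. There are two basic questions about this sheath:
\begin{itemize}
\item What does it look like in equilibrium?
\item How much current can it sustain? The sheath is a closed superconducting loop, so it should be able to trap or expel magnetic flux, up to a critical current.
\end{itemize}

The first question is by now well understood in Ginzburg-Landau (GL) theory. Following~\cite{Pan,AH,FHP}, Correggi and Rougerie proved that the ground state is described by a 1D profile throughout the regime~\cite{CR1,CR2}, and they computed the correction due to the curvature of the boundary~\cite{CR3}. Later works treat corners~\cite{CG,CGK}, and the 3D problem is studied in~\cite{FKP,FMP}. These descriptions concern global minimizers. The corresponding profile consists of two opposite currents which cancel, so it gives no information on the second question.

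That question was addressed in the physics literature by Abrikosov~\cite{Abr} and Park~\cite{Park}. They assumed that the modulus of the order parameter depends only on the distance to the surface, and extremized the current in the resulting 1D family (see~\cite{FB} for a different criterion). This leaves two points open. Other solutions, for instance with vortices in the sheath, might carry a larger current. Conversely, the 1D states might become unstable before their current reaches its maximum. In this paper we exclude the first possibility for both directions of the current. We exclude the second one for the flux-trapping direction in the whole regime, and for both directions close to $H_{\mathrm{c}3}$.

\medskip

We use the setting and the units of~\cite{CR3}. The cross-section $\Om\subset\R^2$ is bounded, smooth and simply connected, and
\begin{equation}\label{eq:GL}
\glfe[\Psi,\aav]=\int_\Om\diff\rv\,\bigg\{\bigg|\bigg(\nabla+i\frac{\aav}{\eps^2}\bigg)\Psi\bigg|^2-\frac{1}{2b\eps^2}\big(2|\Psi|^2-|\Psi|^4\big)+\frac1{\eps^4}|\curl\aav-1|^2\bigg\}
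\end{equation}
on $H^1(\Om;\C)\times H^1(\Om;\R^2)$. Critical points and local minimizers refer to this space. We let $\eps\to0$ with
\begin{equation}\label{eq:b}
1<b<\theo^{-1}
\end{equation}
fixed. Here $\theo=\min_\alpha\mu(\alpha)$, and $\mu(\alpha)$ is the lowest eigenvalue of $-\dd_t^2+(t+\alpha)^2$ on $\R^+$ with the Neumann condition.

For a critical point, $\eps^{-2}(\curl\aav-1)$ is the stream function of the supercurrent and vanishes on $\dd\Om$. Its value in the bulk is therefore the net current circulating in the sheath. We measure it by the magnetization
\begin{equation}\label{eq:M}
M[\aav]:=\frac{1}{\eps^2|\Om|}\int_\Om\diff\rv\,(\curl\aav-1).
\end{equation}
The sheath traps flux if $M>0$ and expels flux if $M<0$.

The 1D model is the functional
\begin{equation}\label{eq:1D}
\E^{\rm 1D}_\alpha[f]:=\int_0^\infty\diff t\,\Big\{|f'|^2+(t+\alpha)^2f^2-\tfrac1{2b}\big(2f^2-f^4\big)\Big\}.
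\end{equation}
It has a unique positive minimizer $f_\alpha$ when $\alpha$ lies in the bounded interval $I:=\{\mu<1/b\}$. The current of this profile and its extreme values are
\begin{equation}\label{eq:J}
J(\alpha):=\int_0^\infty\diff t\,(t+\alpha)f_\alpha^2,\qquad J_-:=\min_IJ<0<J_+:=\max_IJ.
\end{equation}
We show in Proposition~\ref{pro:shape} that $J$ has exactly two critical points $\alpha_-<\alpha_+$, with $J(\alpha_\pm)=J_\pm$, and exactly one zero $\alpha_0\in(\alpha_-,\alpha_+)$. The profile of the GL ground state is $f_{\alpha_0}$.

\begin{teo}[\textbf{Bound on the current of any solution}]\label{teo:bound}\mbox{}\\
Let $1<b<\theo^{-1}$. There is $C=C(\Om,b)$ such that, for $\eps$ small enough, every critical point $(\Psi,\aav)$ of $\glfe$ satisfies
\begin{equation}\label{eq:main}
J_--C\eps\leq M[\aav]\leq J_++C\eps.
\end{equation}
Moreover, for either choice of sign,
\begin{equation}\label{eq:rigid}
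\frac1\eps\int_\Om\diff\rv\,\Big(|\Psi|^2-f_{\alpha_\pm}^2\big(\eps^{-1}\dist(\rv,\dd\Om)\big)\Big)^2\leq C\big(|M[\aav]-J_\pm|+\eps\big).
\end{equation}
\end{teo}

Thus a solution with an almost extremal current has almost the 1D density. The second result shows that such currents do occur. For $n\in\Z$ let
\begin{equation}\label{eq:alphan}
\alpha_{n,\eps}:=\frac{\eps}{|\dd\Om|}\Big(2\pi n-\frac{|\Om|}{\eps^2}\Big).
\end{equation}

\begin{teo}[\textbf{Persistent currents}]\label{teo:exist}\mbox{}\\
Let $1<b<\theo^{-1}$. There is $\alpha_\sharp\in[\alpha_-,\alpha_0)$, depending only on $b$, with the following property. Let $K\subset(\alpha_\sharp,\alpha_+)$ be compact. For $\eps$ small enough and every integer $n$ with $\alpha:=\alpha_{n,\eps}\in K$, the functional $\glfe$ has a local minimizer $(\Psi,\aav)$ such that $\Psi$ does not vanish on $\dd\Om$, has degree $-n$ there, and
\begin{equation}\label{eq:exist}
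M[\aav]=J(\alpha)+O\big(\eps^{1/4}|\log\eps|\big),\qquad
\big\||\Psi|-f_\alpha\big(\eps^{-1}\dist(\cdot,\dd\Om)\big)\big\|_{L^\infty(\Om)}=o(1),
\end{equation}
uniformly in $n$. If $b$ is close enough to $\theo^{-1}$ (independently of $\eps$), one can take $\alpha_\sharp=\alpha_-$. If $\Om$ is a disc, critical points with these properties exist for any compact $K\subset I$.
\end{teo}

The numbers $\alpha_{n,\eps}$ are spaced by $2\pi\eps/|\dd\Om|$, so the two theorems combine as follows.

\begin{cor}[\textbf{The critical current}]\label{cor:main}\mbox{}\\
Let $\mathcal M_\eps$ and $\mathcal M_\eps^{\rm loc}$ be the sets of values of $M$ on critical points and on local minimizers. For any $1<b<\theo^{-1}$,
\[
\lim_{\eps\to0}\,\sup\mathcal M_\eps=\lim_{\eps\to0}\,\sup\mathcal M^{\rm loc}_\eps=J_+,
\]
and the nonnegative parts of both sets converge to $[0,J_+]$ in the Hausdorff distance. If $b$ is close to $\theo^{-1}$, both sets converge to $[J_-,J_+]$. For a disc, $\mathcal M_\eps$ converges to $[J_-,J_+]$ for every $b$ in~\eqref{eq:b}.
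\end{cor}

\begin{remark}(Metastability.)\mbox{}\\
Theorem~\ref{teo:exist} gives at least $c/\eps$ local minimizers that are not gauge equivalent. By Proposition~\ref{pro:well}, each is surrounded by an energy barrier bounded below uniformly in $\eps$. Those with $\alpha>\alpha_0$ are paramagnetic, as are the metastable states observed in small discs in~\cite{Geim}. Without an applied field, persistent currents exist in multiply connected samples~\cite{RS} but not in convex planar ones~\cite{JS}. Here the sheath supplies the missing topology. Stable solutions in an applied field were previously constructed near $H_{\mathrm{c}3}$ in discs~\cite{BPT}, and at much lower fields in~\cite{Ser}. Below $H_{\mathrm{c}2}$ the 1D state loses its stability~\cite{Alm}. We know of no earlier rigorous result on the critical current in the regime~\eqref{eq:b}.
\end{remark}

\begin{remark}(Method.)\mbox{}\\
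Energy comparison, on which~\cite{CR1,CR2,CR3} rest, is not available for general critical points. We add four integral identities that hold for every solution, with weights built from the linearization of the 1D equation at $\alpha_\pm$. The result expresses $\pm(J_\pm-M)$ as an integral of squares, up to $O(\eps)$. Similar weights give the stability of the 1D states. At $\alpha=\alpha_0$ the stability argument reduces to the positivity of the cost function of~\cite{CR1}, and the integration by parts in Lemma~\ref{lem:stable} is modeled on the one introduced there.
\end{remark}

\begin{remark}(What is not proved.)\mbox{}\\
By the case of the disc, the constant $J_-$ in~\eqref{eq:main} is optimal for all $b$. That it is approached by \emph{stable} states is proved only for $b$ near $\theo^{-1}$. We expect that $\alpha_\sharp=\alpha_-$ throughout~\eqref{eq:b}. We also do not claim that Theorem~\ref{teo:exist} lists all local minimizers.
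\end{remark}

Section~\ref{sec:1D} constructs the weights and proves the algebraic identity behind Theorem~\ref{teo:bound}, which is then deduced in Section~\ref{sec:bound}. Section~\ref{sec:stab} proves the stability of the 1D profiles under 2D perturbations, and Section~\ref{sec:exist} derives Theorem~\ref{teo:exist} from it.

\section{Currents in the 1D Model}\label{sec:1D}

From now on $\lambda:=1/b\in(\theo,1)$. We use the following standard facts, see~\cite[Sections~3.2 and~14.2]{FH-book}. The function $\mu$ decreases strictly from $1$ to $\theo$ on $(-\infty,-\sqrt{\theo}]$ and then increases strictly, with $\mu(0)=1$ and $\mu''(-\sqrt{\theo})>0$. In particular $I$ is a bounded interval contained in $(-\infty,0)$. For $\alpha\in I$, the minimizer $f=f_\alpha$ lies in $B^1:=\{f\in H^1(\R^+):tf\in L^2\}$, has negative energy, satisfies $0<f\leq1$, and solves
\begin{equation}\label{eq:ode}
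-f''+x^2f=\lambda(1-f^2)f,\qquad f'(0)=0,\qquad\text{where } x:=t+\alpha.
\end{equation}
We write
\[
\rho:=f^2,\qquad m:=-f'/f,\qquad \LL_-:=-\dd_t^2+x^2-\lambda(1-\rho),\qquad\LL_+:=\LL_-+2\lambda\rho,
\]
with Neumann conditions for the two operators. Since $f$ is the ground state of $\LL_-$, we have $\LL_-\geq0$ and $\LL_+>0$. By the implicit function theorem $\alpha\mapsto f_\alpha$ is smooth in $B^1$, and
\begin{equation}\label{eq:dalpha}
\LL_+\dd_\alpha f=-2xf,\qquad \frac{\diff}{\diff\alpha}\E^{\rm 1D}_\alpha[f_\alpha]=2J(\alpha).
\end{equation}
Testing~\eqref{eq:ode} with $f$ gives $\|f\|_{B^1}\leq C\|f\|_2$, hence $\|f\|_2\leq C\|f\|_4$, and also $\lambda\|f\|_4^4\leq(\lambda-\mu(\alpha))\|f\|_2^2$. Therefore
\begin{equation}\label{eq:small}
\|f_\alpha\|_{B^1}^2\leq C(\lambda-\mu(\alpha)),
\end{equation}
with $C$ uniform for bounded $\alpha$. So the energy and the current tend to $0$ at both ends of $I$. Together with~\eqref{eq:dalpha}, this justifies~\eqref{eq:J}.

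Let
\[
\mathsf LP:=f^{-1}\LL_+(fP)=-\rho^{-1}(\rho P')'+2\lambda\rho P=-P''+2mP'+2\lambda\rho P,
\]
viewed as a differential expression. From~\eqref{eq:ode} we obtain
\begin{equation}\label{eq:ric}
m'=m^2-x^2+\lambda(1-\rho),\qquad m(0)=0,\qquad\mathsf Lm=2x.
\end{equation}

\begin{lem}[\textbf{Auxiliary functions}]\label{lem:aux}\mbox{}\\
Let $\alpha\in I$. Then $f\leq Ce^{-x^2/2}$ and $0<m-x\leq C$ on $[0,\infty)$. There is a bounded solution $p\geq1$ of $\mathsf Lp=0$ with
\begin{equation}\label{eq:p}
0<-p'\leq2p\,(m-x).
\end{equation}
The functions
\[
\sigma:=\frac2\rho\int_t^\infty x\rho p,\qquad g:=\frac2\rho\int_t^\infty x\rho
\]
satisfy
\begin{equation}\label{eq:sigma}
\sigma=pm'-mp',\qquad\sigma'=2m\sigma-2xp,\qquad\sigma<p,\qquad g<1.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:ode}, $\big(e^{-x^2/2}(f'+xf)\big)'=(1-\lambda+\lambda\rho)e^{-x^2/2}f$. Integrating from $t$ to infinity gives, with $\tilde x=\tilde t+\alpha$,
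\begin{equation}\label{eq:mx}
m(t)-x=\int_t^\infty\diff\tilde t\,\big(1-\lambda+\lambda\rho(\tilde t)\big)\frac{f(\tilde t)e^{-\tilde x^2/2}}{f(t)e^{-x^2/2}}>0.
\end{equation}
Hence $fe^{x^2/2}$ is decreasing, and the quotient in~\eqref{eq:mx} lies between $\rho(\tilde t)/\rho(t)$ and $e^{x^2-\tilde x^2}$. It follows that
\[
G(t):=\frac{\lambda}{\rho(t)}\int_t^\infty\rho^2\leq m-x\leq C.
\]
The function $G$ is integrable, because $\rho$ decreases where $x\geq0$ and has Gaussian decay. We solve
\[
p(t)=1+\int_t^\infty\diff\tilde t\,\frac{2\lambda}{\rho(\tilde t)}\int_{\tilde t}^\infty\rho^2p
\]
by iteration, starting from $1$. The iterates form an increasing sequence of nonincreasing functions bounded by $\exp(2\int_t^\infty G)$. Their limit solves $\mathsf Lp=0$ and satisfies $0<-p'\leq2pG$, which gives~\eqref{eq:p}.

By~\eqref{eq:ric}, the derivative of $\rho(pm'-mp')$ is $-2x\rho p$. Since $\rho(pm'-mp')$ vanishes at infinity, we get the first identity in~\eqref{eq:sigma}. The second one follows from the definition. Finally,
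\[
\rho(p-\sigma)=\int_t^\infty\rho\big(2(m-x)p-p'\big)>0,\qquad\rho(1-g)=2\int_t^\infty\rho(m-x)>0.\qedhere
\]
\end{proof}

\begin{lem}[\textbf{Derivative of the current}]\label{lem:dJ}\mbox{}\\
Let $\tau:=-m'(0)/p'(0)$. Then $\tau$ and $\sigma(0)=p(0)m'(0)$ have the sign of $m'(0)$, and
\begin{equation}\label{eq:dJ}
J'(\alpha)=\|f\|_2^2-4\langle xf,\LL_+^{-1}xf\rangle=\rho(0)\big(|\alpha|-\tau\sigma(0)\big).
\end{equation}
\end{lem}

\begin{proof}
The first equality follows from~\eqref{eq:dalpha}. The function $f(m+\tau p)$ decays rapidly and satisfies the Neumann condition, so it equals $2\LL_+^{-1}xf$. Thus $J'=\int\rho(1-2xm)-2\tau\int x\rho p$. It remains to note that $\rho(1-2xm)=(x\rho)'$ and $\alpha<0$.
\end{proof}

We can now define the weights. Assume that $m'(0)\neq0$, let $\eta=\pm1$ be its sign, and set $\hat\tau:=|\alpha/\sigma(0)|$. If $\eta=1$ we put $U\equiv1$. If $\eta=-1$, then $\rho\sigma$ is negative at $t=0$, increasing where $x<0$, and positive where $x\geq0$. So $\sigma$ has a single zero $t_1$, and $x<0$ on $[0,t_1]$. In this case we put
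\[
U:=-\hat\tau\,\sigma/x\quad\text{on }[0,t_1],\qquad U:=0\quad\text{on }[t_1,\infty).
\]
In both cases we let
\begin{equation}\label{eq:weights}
P:=\hat\tau p+Um,\qquad S:=\hat\tau\sigma+Ux,\qquad\Lambda:=\tfrac12U'.
\end{equation}
The function $U$ is Lipschitz, and by construction
\begin{equation}\label{eq:bv}
U(0)=\eta,\qquad S(0)=0,\qquad S'=2mS-2x(P-\Lambda)+U.
\end{equation}

\begin{lem}[\textbf{Positivity of the weights}]\label{lem:cone}\mbox{}\\
We have $\inf P>0$ and $P^2\geq S^2+\Lambda^2$ almost everywhere. If $\eta=1$, then $0\leq S<P$.
\end{lem}

\begin{proof}
Let $\eta=1$. Then $P-S=\hat\tau(p-\sigma)+(m-x)>0$. Where $x\geq0$ we have $S>x$. Where $x\leq0$,
\[
(\rho S)'=\rho(1+2|x|P)\geq2|x|\rho S,
\]
so $S(0)=0$ implies $S\geq0$. This proves all the claims in this case.

Let $\eta=-1$. On $(t_1,\infty)$ we have $\Lambda=0$, $P=\hat\tau p$ and $0<S<P$. On $[0,t_1]$ we have $S=0$. There $(m/p)'=\sigma/p^2\leq0$, so $m\leq0$, and consequently $P\geq\hat\tau p\geq\hat\tau$. From~\eqref{eq:sigma} we compute
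\[
\Lambda=P-\frac{\hat\tau|\sigma|}{2x^2}.
\]
Moreover, by~\eqref{eq:ric},~\eqref{eq:p} and $m-x=|x|-|m|$,
\[
|\sigma|=-pm'+|m||p'|\leq p\big(x^2-m^2+2|m|(|x|-|m|)\big)\leq\tfrac43\,p\,x^2.
\]
Hence $P/3\leq\Lambda\leq P$ on $(0,t_1)$.
\end{proof}

We need one more weight,
\[
Z:=mP-xS-\tfrac12\big(\hat\tau p'+Um'\big).
\]
The functions $P,S,U,Z$ are locally Lipschitz, and they and their derivatives grow at most polynomially. If $J'(\alpha)=0$, Lemma~\ref{lem:dJ} shows that $m'(0)\neq0$ and $\hat\tau=\eta\tau$. Therefore
\begin{equation}\label{eq:Z0}
Z(0)=0\quad\text{if }J'(\alpha)=0.
\end{equation}

Let $\psi,X,Y$ be complex numbers. Later they will be the order parameter and, up to constant factors, its tangential and normal covariant derivatives. Set
\begin{align*}
\II_1&:=P\big(|X|^2+|Y|^2-\lambda|\psi|^2+\lambda|\psi|^4\big)-P'\re\bar\psi Y,\\
\II_2&:=S\big(|\psi|^2-2\re\bar XY\big)+S'\re\bar\psi X,\\
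\II_3&:=\Lambda\big(|Y|^2-|X|^2+\lambda|\psi|^2-\tfrac\lambda2|\psi|^4\big)-(U-\eta)\re\bar\psi X,\\
\II_4&:=Z'|\psi|^2-2Z\re\bar\psi Y,
\end{align*}
and
\begin{multline*}
\QQ:=(P-\Lambda)|X-x\psi|^2+(P+\Lambda)|Y-m\psi|^2-2S\re\big(\overline{(X-x\psi)}(Y-m\psi)\big)\\
+\lambda\big(P-\tfrac12\Lambda\big)\big(|\psi|^2-\rho\big)^2.
\end{multline*}

\begin{lem}[\textbf{Sum of squares}]\label{lem:sos}\mbox{}\\
There is $c>0$ such that, for almost every $t>0$ and all $\psi,X,Y\in\C$,
\begin{equation}\label{eq:sos}
\II_1+\II_2+\II_3+\II_4=\QQ+\eta\re\bar\psi X-\lambda\big(P-\tfrac12\Lambda\big)\rho^2,\qquad\QQ\geq c\big(|\psi|^2-\rho\big)^2.
\end{equation}
\end{lem}

\begin{proof}
The inequality follows from Lemma~\ref{lem:cone}. For the identity we compare coefficients. Those of $|X|^2$, $|Y|^2$, $\re\bar XY$ and $|\psi|^4$, and the constant terms, agree by inspection. Those of $\re\bar\psi X$ agree by~\eqref{eq:bv}.

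Let $N:=\hat\tau p'+Um'$, so that $P'=N+2\Lambda m$. The coefficient of $\re\bar\psi Y$ on the left is
\[
-P'-2Z=-2m(P+\Lambda)+2xS,
\]
as on the right. Next, $\mathsf Lp=0$ and $\mathsf Lm=2x$ give
\[
N'=2mN+2\lambda\rho P-2xU+2\Lambda m'.
\]
Together with~\eqref{eq:bv} this yields
\[
Z'=(P-\Lambda)m'+2\Lambda(m^2-x^2)+2x^2P-\lambda\rho P-S-2xmS.
\]
Inserting~\eqref{eq:ric}, the coefficient of $|\psi|^2$ on the left becomes
\[
Z'+S-\lambda(P-\Lambda)=(P-\Lambda)x^2+(P+\Lambda)m^2-2xmS-2\lambda\rho\big(P-\tfrac12\Lambda\big),
\]
which is its coefficient in $\QQ$.
\end{proof}

Applied to the 1D profiles themselves, this identity determines the shape of $J$.

\begin{pro}[\textbf{Shape of the current-phase relation}]\label{pro:shape}\mbox{}\\
The function $J$ has exactly two critical points $\alpha_-<\alpha_+$ in $I$, and $J(\alpha_\pm)=J_\pm$. We have $J'>0$ on $(\alpha_-,\alpha_+)$, and this interval contains the only zero $\alpha_0$ of $J$. For $\alpha=\alpha_\pm$ we have $\eta=\pm1$ and
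\begin{equation}\label{eq:Jformula}
\pm J_\pm=\lambda\int_0^\infty\diff t\,\big(P-\tfrac12\Lambda\big)\rho^2.
\end{equation}
\end{pro}

\begin{proof}
Let $J'(\alpha)=0$ and $\beta\in I$, and take $\psi=f_\beta$, $X=(t+\beta)f_\beta$, $Y=-f_\beta'$. Then $\II_1,\dots,\II_4$ are the derivatives of
\[
Pf_\beta f_\beta',\qquad S(t+\beta)f_\beta^2,\qquad\tfrac12(U-\eta)\big(Y^2-X^2+\lambda f_\beta^2-\tfrac\lambda2f_\beta^4\big),\qquad Zf_\beta^2.
\]
These functions vanish at infinity. They also vanish at $t=0$, by the Neumann condition,~\eqref{eq:bv} and~\eqref{eq:Z0}. We integrate~\eqref{eq:sos}. For $\beta=\alpha$ we have $\QQ=0$ and obtain $\eta J(\alpha)=\lambda\int(P-\Lambda/2)\rho^2$. For general $\beta$ we then get
\[
\eta\big(J(\alpha)-J(\beta)\big)=\int_0^\infty\QQ\geq c\int_0^\infty\big(f_\beta^2-f_\alpha^2\big)^2,
\]
which is positive if $\beta\neq\alpha$. So every critical point of $J$ is its strict global maximum (if $\eta=1$) or its strict global minimum (if $\eta=-1$).

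Thus there are exactly two critical points, and they cut $I$ into three intervals on which $J'\neq0$. The energy starts from $0$ at the left end of $I$ and is negative in $I$. By~\eqref{eq:dalpha}, $J<0$ on the first interval, and the remaining claims follow.
\end{proof}

\section{From the 1D Identity to Arbitrary Solutions}\label{sec:bound}

We pass to the dilated domain $\Om_\eps:=\Om/\eps$, of perimeter $L:=|\dd\Om|/\eps$, by setting $\psi=\Psi(\eps\,\cdot)$ and $A=\eps^{-1}\aav(\eps\,\cdot)$. With
\[
D:=\nabla+iA,\qquad j:=\im(\bar\psi D\psi),\qquad h:=\curl A-1,
\]
the energy and the magnetization become
\begin{equation}\label{eq:scaled}
\G[\psi,A]=\int_{\Om_\eps}\Big\{|D\psi|^2-\lambda|\psi|^2+\tfrac\lambda2|\psi|^4+\eps^{-2}h^2\Big\},\qquad M=\frac1{|\Om|}\int_{\Om_\eps}h.
\end{equation}
We work in the Coulomb gauge, where $\dv A=0$ and $A$ is tangent to the boundary. Critical points are then smooth up to the boundary and solve
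\begin{equation}\label{eq:GLeq}
-D^2\psi=\lambda(1-|\psi|^2)\psi,\quad\nabla^\perp h=\eps^2j\quad\text{in }\Om_\eps,\qquad\nu\cdot D\psi=0,\quad h=0\quad\text{on }\dd\Om_\eps,
\end{equation}
where $\nabla^\perp=(-\dd_2,\dd_1)$ and $\nu$ is the unit normal. By the maximum principle and the elliptic estimates of Fournais and Helffer (\cite{FH1}, see also~\cite[Section~11.4]{FH-book}), for fixed $b$ and small $\eps$ all solutions of~\eqref{eq:GLeq} satisfy
\begin{equation}\label{eq:apriori}
|\psi|\leq1,\qquad|D\psi|\leq C,\qquad|h|\leq C\eps.
\end{equation}

Let $t:=\dist(\cdot,\dd\Om_\eps)$. For a small $t_0=t_0(\Om)>0$, the collar $\{t\leq t_0/\eps\}$ has coordinates $(s,t)$, where $s\in\R/L\Z$ is the counterclockwise arclength. The area element is $(1-\eps kt)\,\diff s\,\diff t$, with $k=k(\eps s)$ the curvature of $\dd\Om$. The associated orthonormal frame $(e_s,e_t)$ is positively oriented, and its derivatives are $O(\eps)$.

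\begin{lem}[\textbf{Decay away from the boundary}]\label{lem:decay}\mbox{}\\
There are $\gamma,C>0$ such that, for small $\eps$, every solution of~\eqref{eq:GLeq} satisfies
\begin{equation}\label{eq:decay}
\int_{\Om_\eps}e^{2\gamma t}\big(|\psi|^2+|D\psi|^2\big)\leq C\eps^{-1}.
\end{equation}
\end{lem}

\begin{proof}
This is the usual Agmon argument, which needs no minimality. For a real Lipschitz function $\varphi$, testing the first equation with $\varphi^2\psi$ gives
\[
\|D(\varphi\psi)\|_2^2\leq\lambda\|\varphi\psi\|_2^2+\|\psi\nabla\varphi\|_2^2.
\]
The choice $\varphi=e^{\gamma t}-1$ vanishes on the boundary, so the left side is at least $\int(1+h)|\varphi\psi|^2$. We have $|\nabla\varphi|\leq2\gamma\varphi$ outside a layer of area $O(\eps^{-1})$, and $|\nabla\varphi|\leq2\gamma$ inside it. If $4\gamma^2<1-\lambda$, then~\eqref{eq:apriori} gives the bound on $\int e^{2\gamma t}|\psi|^2$. The choice $\varphi=e^{\gamma t}$ gives the rest.
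\end{proof}

Let $\chi$ be a fixed smooth function of $\eps t$ with values in $[0,1]$, equal to $1$ for $\eps t\leq t_0/2$ and to $0$ for $\eps t\geq t_0$. On the collar we set
\[
X:=i\,e_s\cdot D\psi,\qquad Y:=-e_t\cdot D\psi,\qquad\text{so that}\qquad\re\bar\psi X=-e_s\cdot j.
\]

\begin{lem}[\textbf{Integral identities}]\label{lem:ident}\mbox{}\\
Take the weights associated with $\alpha=\alpha_\pm$. Uniformly over all solutions of~\eqref{eq:GLeq},
\begin{equation}\label{eq:ident}
\int_{\Om_\eps}\chi\,\II_l=O(1)\quad(l=1,\dots,4),\qquad\int_{\Om_\eps}\chi\re\bar\psi X=LM+O(1).
\end{equation}
\end{lem}

\begin{proof}
Below, each term containing $h$ or a derivative of $\chi$ or $e_t$ is bounded pointwise by $C\eps(1+t)^C(|\psi|^2+|D\psi|^2)$. By Lemma~\ref{lem:decay}, its integral is $O(1)$.

The case $l=1$ follows by testing the first GL equation with $\chi P\psi$. For $l=2$ we use the pointwise identity
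\[
\curl j=(1+h)|\psi|^2+2\im\big(\overline{D_1\psi}D_2\psi\big)=(1+h)|\psi|^2-2\re\bar XY.
\]
We multiply it by $\chi S$, which vanishes on the boundary, and integrate by parts using $\nabla^\perp t=-e_s$.

For $l=3$ we introduce the stress tensor
\[
\mathsf T_{kl}:=2\re\big(\overline{D_k\psi}D_l\psi\big)-\delta_{kl}\big(|D\psi|^2-\lambda|\psi|^2+\tfrac\lambda2|\psi|^4\big).
\]
The first GL equation and $[D_1,D_2]=i(1+h)$ give $e_t\cdot\dv\mathsf T=2(1+h)\,e_s\cdot j$. Also
\[
e_t\cdot\mathsf Te_t=|Y|^2-|X|^2+\lambda|\psi|^2-\tfrac\lambda2|\psi|^4.
\]
We integrate $\dv\mathsf T$ against the vector field $\frac12\chi(U-\eta)e_t$, which vanishes on the boundary, and obtain the claim. For $l=4$ we use $\int\dv(\chi Z|\psi|^2e_t)=0$, which holds by~\eqref{eq:Z0}.

For the last claim, choose a smooth vector field $\mathbf W$ on $\overline\Om$ with $\dv\mathbf W=-|\dd\Om|/|\Om|$ that equals the inward unit normal on $\dd\Om$. To construct it, take the gradient of the solution of the corresponding Neumann problem, and remove its tangential trace by adding $\nabla^\perp$ of a function vanishing on $\dd\Om$. Since $h=0$ on the boundary,
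\[
LM=\eps^{-2}\int_{\Om_\eps}\mathbf W(\eps\,\cdot)\cdot\nabla h.
\]
Now $|\mathbf W(\eps\,\cdot)-\chi e_t|\leq C\eps t$, while $\eps^{-2}|\nabla h|=|j|$ and $\eps^{-2}e_t\cdot\nabla h=\re\bar\psi X$. We conclude by Lemma~\ref{lem:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:bound}]
We multiply~\eqref{eq:sos} by $\chi$ and integrate over $\Om_\eps$. By~\eqref{eq:Jformula}, the integral of $\lambda\chi(P-\Lambda/2)\rho^2$ is $\pm LJ_\pm+O(1)$. Lemma~\ref{lem:ident} then gives
\[
\pm L\,(J_\pm-M)+O(1)=\int_{\Om_\eps}\chi\QQ\geq c\int_{\Om_\eps}\chi\big(|\psi|^2-f_{\alpha_\pm}^2(t)\big)^2.
\]
Dividing by $L$ proves~\eqref{eq:main}. It also proves~\eqref{eq:rigid}, because the region where $\chi\neq1$ contributes an exponentially small amount by Lemmas~\ref{lem:aux} and~\ref{lem:decay}.
\end{proof}

\section{Stability of the 1D Profiles}\label{sec:stab}

In this section we work on the flat half-cylinder $(\R/L\Z)\times\R^+$, with arbitrary $L\geq1$. No constant depends on $L$. For $\alpha\in I$ we write
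\[
\nabla_\alpha:=(\dd_s-ix,\dd_t),\qquad\|w\|_\alpha^2:=\|w\|_2^2+\|\nabla_\alpha w\|_2^2.
\]
The profile $f$ is a critical point of
\[
\E[W]:=\int\Big\{|\nabla_\alpha W|^2-\lambda|W|^2+\tfrac\lambda2|W|^4\Big\},
\]
and the quadratic part of $\E[f+W]$ is
\[
\HH[W]:=\int\Big\{|\nabla_\alpha W|^2-\lambda(1-\rho)|W|^2+2\lambda\rho(\re W)^2\Big\}.
\]
For real $u,v$, equation~\eqref{eq:ode} and integration by parts give
\begin{equation}\label{eq:Huv}
\HH[f(u+iv)]=\int\rho\,\Big\{|\nabla u|^2+|\nabla v|^2-4xu\,\dd_sv+2\lambda\rho u^2\Big\}.
\end{equation}
Slowly varying phases cost little energy, so we separate them. For a real periodic function $\theta(s)$,
\begin{equation}\label{eq:Htheta}
\HH[w+i\theta f]=\HH[w]+\int\Big\{\rho\,\theta'^2+2\theta'f\big(\im(\dd_s-ix)w-x\re w\big)\Big\}.
\end{equation}
We call $\alpha$ \emph{stable} if there is $c>0$ such that, for all $L\geq1$,
\begin{equation}\label{eq:stable}
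\HH[w+i\theta f]\geq c\big(\|\theta'\|_2^2+\|w\|_\alpha^2\big)\qquad\text{whenever}\quad\int_0^1\diff t\,\im w(s,t)\equiv0.
\end{equation}
The form~\eqref{eq:Htheta} depends continuously on $\alpha$ with respect to the norm on the right of~\eqref{eq:stable}. Hence the set of stable $\alpha$ is open, and $c$ is uniform on its compact subsets.

\begin{lem}[\textbf{Reduction to a bounded layer}]\label{lem:local}\mbox{}\\
Suppose that for every $T\geq1$ there is $c_T>0$ such that
\begin{equation}\label{eq:local}
\HH[f(u+iv)]\geq c_T\int_{\{t\leq T\}}\big(u^2+|\nabla v|^2\big)
\end{equation}
for all smooth $u,v$ such that $u$ and $\dd_tv$ vanish for large $t$. Then $\alpha$ is stable.
\end{lem}

\begin{proof}
By density we may assume that $w$ and $\theta$ are smooth and that $w$ vanishes for large $t$. Functions $W$ vanishing near $t=0$ satisfy $\|\nabla_\alpha W\|_2\geq\|W\|_2$. The IMS localization formula therefore gives
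\[
\|\nabla_\alpha w\|_2^2\geq\int_{\{t\geq T\}}|w|^2-CT^{-2}\|w\|_2^2.
\]
The mixed term in~\eqref{eq:Htheta} is bounded by $C\|\theta'\|_2\|w\|_\alpha$. Since $\lambda<1$, we obtain for a large fixed $T$
\begin{equation}\label{eq:garding}
\HH[w+i\theta f]\geq c\|w\|_\alpha^2-C\Big(\|\theta'\|_2^2+\int_{\{t\leq T\}}|w|^2\Big).
\end{equation}
Write $w+i\theta f=f(u+iv)$. The constraint in~\eqref{eq:stable} says that $\theta=\int_0^1fv\,\diff t/\int_0^1f\,\diff t$. By the Poincar\'e inequality in $t$, the bracket in~\eqref{eq:garding} is at most $C\int_{\{t\leq T\}}(u^2+|\nabla v|^2)$. Adding a large multiple of~\eqref{eq:local} to~\eqref{eq:garding} proves~\eqref{eq:stable}.
\end{proof}

The condition $J'>0$ is the classical criterion for stability against perturbations of long wavelength, as in a thin wire~\cite{LA}. The next lemma shows that for nonnegative currents it gives stability at all wavelengths.

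\begin{lem}[\textbf{Stability up to the maximal current}]\label{lem:stable}\mbox{}\\
Every $\alpha\in[\alpha_0,\alpha_+)$ is stable.
\end{lem}

\begin{proof}
By Proposition~\ref{pro:shape}, $J(\alpha)\geq0$ and $J'(\alpha)>0$.

\medskip
\noindent\textbf{Step 1.} We find smooth functions $P,S$ and a number $\ell\in\{0,1\}$ with
\begin{equation}\label{eq:calib}
0\leq S<P,\quad S(0)=0,\quad(\rho S)'=\rho(\ell-2xP),\quad\mathsf LP\geq2\ell x,\quad P'(0)\leq0,
\end{equation}
where at least one of the last two inequalities is strict.

If $m'(0)>0$, we take $\ell=1$ and the weights~\eqref{eq:weights}, namely $P=\hat\tau p+m$ and $S=\hat\tau\sigma+x$. The first three properties follow from Lemma~\ref{lem:cone} and~\eqref{eq:bv}, and $\mathsf LP=2x$. By~\eqref{eq:dJ}, $J'(\alpha)>0$ means $\hat\tau>\tau$. Hence $P'(0)=(\hat\tau-\tau)p'(0)<0$.

If $m'(0)\leq0$, then $\sigma(0)\leq0\leq2J(\alpha)/\rho(0)=g(0)$. We take $\ell=0$ and
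\[
P=\vartheta p+1-\vartheta,\qquad S=\vartheta\sigma+(1-\vartheta)g,
\]
with $\vartheta\in[0,1]$ chosen so that $S(0)=0$. Then $S<P$ by~\eqref{eq:sigma}. The function $\rho S$ has derivative $-2x\rho P$ and vanishes at $0$ and at infinity, so it is nonnegative. Finally $\mathsf LP=2\lambda(1-\vartheta)\rho$ and $P'(0)=\vartheta p'(0)$.

\medskip
\noindent\textbf{Step 2.} Write $u=Pz$ and $y:=\dd_sv-\ell z$. Integrating by parts in $t$,
\[
\int\rho\big(|\nabla u|^2+2\lambda\rho u^2\big)=\int\rho\big(P^2|\nabla z|^2+2\ell xPz^2\big)+\mathcal B[z],
\]
where
\[
\mathcal B[z]:=\int\rho P(\mathsf LP-2\ell x)z^2+\rho(0)P(0)|P'(0)|\int\diff s\,z(s,0)^2\geq0.
\]
By~\eqref{eq:calib},
\[
\rho\big((\dd_sv)^2-4xPz\,\dd_sv+2\ell xPz^2\big)=\rho y^2+(\rho S)'\big(2z\,\dd_sv-\ell z^2\big).
\]
We integrate the last term by parts, first in $t$ and then in $s$. There is no boundary term because $S(0)=0$. Inserting the result in~\eqref{eq:Huv}, we find
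\begin{multline*}
\HH[f(u+iv)]=\mathcal B[z]+\int\rho\,\Big\{P^2(\dd_tz)^2-2Sy\,\dd_tz+y^2\Big\}\\
+\int\rho\,\Big\{P^2(\dd_sz)^2+2S\,\dd_sz\,\dd_tv+(\dd_tv)^2\Big\}.
\end{multline*}
Since $|S|<P$, both quadratic forms in braces are positive definite, uniformly for $t\leq T$. Thus $\HH$ controls $\mathcal B[z]$ and the $L^2$ norms of $\nabla z$, $y$ and $\dd_tv$ on $\{t\leq T\}$. One of the two terms of $\mathcal B$ has a strictly positive weight, so the Poincar\'e inequality in $t$ also controls the $L^2$ norm of $z$ there. This proves~\eqref{eq:local}.
\end{proof}

\begin{lem}[\textbf{Stability in both directions close to $H_{\mathrm{c}3}$}]\label{lem:near}\mbox{}\\
If $b$ is close enough to $\theo^{-1}$, every $\alpha\in(\alpha_-,\alpha_+)$ is stable.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $f$ in $L^2(\R^+)$, and let $\mathcal R$ be the reduced resolvent of $\LL_-$ at $0$. Set
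\[
\KK_0:=\LL_+-4x\Pi x,\qquad\KK_1:=1-4x\mathcal Rx.
\]
The operator $\KK_1$ is bounded. By~\eqref{eq:dJ} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:K0}
\KK_0\geq\|f\|_2^{-2}J'(\alpha)\,\LL_+.
\end{equation}

As $\lambda\to\theo$, the interval $I$ shrinks to $-\sqrt{\theo}$, and $\|f\|_\infty\to0$ by~\eqref{eq:small}. So $\LL_\pm$ converge, as forms on $B^1$, to $\LL^*:=-\dd_t^2+(t-\sqrt{\theo})^2-\theo$. This operator has a simple isolated eigenvalue $0$, with normalized eigenfunction $u_0$. Hence $\mathcal R,\KK_0,\KK_1$ have limits $\mathcal R^*,\KK_0^*,\KK_1^*$. With $x=t-\sqrt{\theo}$, first and second order perturbation theory give
\[
\langle u_0,xu_0\rangle=0,\qquad d_0:=1-4\langle xu_0,\mathcal R^*xu_0\rangle=\tfrac12\mu''\big(-\sqrt{\theo}\big)>0.
\]
It follows that $\KK_0^*\geq d_0\LL^*$ and $\langle u_0,\KK_1^*u_0\rangle=d_0$. We can therefore fix a small $q_0>0$ such that $\KK_0^*+q_0^2\KK_1^*$ is coercive on $B^1$.

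For $\lambda$ close to $\theo$, the form $\KK_0+q_0^2\KK_1$ is then coercive for all $\alpha\in I$, and $|I|<q_0$. Fix such a $\lambda$ and $\alpha\in(\alpha_-,\alpha_+)$. By~\eqref{eq:K0} and convex combination, $\KK_0+q^2\KK_1$ is coercive on $B^1$, uniformly for $|q|\leq q_0$.

Both sides of~\eqref{eq:local} split into the contributions of the $s$-frequencies $|q|>q_0$ and $|q|\leq q_0$. For the first part we use $\inf_{|q|\geq q_0}\mu(\alpha+q)>\lambda$, which gives $\HH[W]\geq c\|W\|_\alpha^2$. For $|q|\leq q_0$, let $\phi$ and $\zeta$ be the Fourier coefficients of $fu$ and $fv$. Their contribution to $\HH/L$ is
\[
\HH_q=\langle\phi,(\LL_++q^2)\phi\rangle+\langle\zeta,(\LL_-+q^2)\zeta\rangle-4\re\langle x\phi,iq\zeta\rangle.
\]
We minimize over $\zeta$, using $q^2(\LL_-+q^2)^{-1}\leq\Pi+q^2\mathcal R$ if $q\neq0$, and get
\[
\HH_q\geq\langle\phi,(\KK_0+q^2\KK_1)\phi\rangle\geq c\|\phi\|_{B^1}^2.
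\]
On the other hand $\HH_q\geq\langle\zeta,(\LL_-+q^2/2)\zeta\rangle-8\|x\phi\|_2^2$. These two bounds control the corresponding contribution to $\int\rho(u^2+|\nabla v|^2)$, and~\eqref{eq:local} follows.
\end{proof}

By Lemma~\ref{lem:stable} and the openness of stability, there is $\alpha_\sharp\in[\alpha_-,\alpha_0)$ such that all $\alpha\in(\alpha_\sharp,\alpha_+)$ are stable. Lemma~\ref{lem:near} allows $\alpha_\sharp=\alpha_-$ for $b$ close to $\theo^{-1}$.

\section{From Stable Profiles to Local Minimizers}\label{sec:exist}

We return to the functional~\eqref{eq:scaled} in the Coulomb gauge. Gauge fixing is continuous on $H^1\times H^1$, so a local minimizer in this gauge is a local minimizer in the full space. Let $\alpha=\alpha_{n,\eps}\in K$, $f=f_\alpha$ and $J=J(\alpha)$. All estimates below are uniform in $n$.

Let $F$ be the Coulomb gauge potential with $\curl F=1$. On the collar, the 1-form $-(x-\frac12\eps kt^2)\,\diff s-F$ is closed, and its period is $-\alpha L-|\Om|/\eps^2=-2\pi n$. Hence there is a smooth unimodular function $\omega$ on the collar, of degree $-n$, with
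\begin{equation}\label{eq:omega}
(\nabla+iF)\omega=-i\big(x-\tfrac12\eps kt^2\big)\,\omega\,\nabla s.
\end{equation}
Set $T:=|\log\eps|$ and choose smooth functions $\chi_1,\chi_2$ of $t$ with
\[
\chi_1^2+\chi_2^2=1,\qquad\chi_1=1\text{ on }[0,T],\qquad\chi_1=0\text{ on }[2T,\infty),\qquad|\chi_1'|+|\chi_2'|\leq C/T.
\]
Let $f_T(t):=\chi_1(2t)f(t)$. By Lemma~\ref{lem:aux}, replacing $f$ by $f_T$ only produces errors of order $O(\eps^\infty)$.

To $\psi\in H^1(\Om_\eps)$ we associate $z(s):=\int_0^1\bar\omega\psi\,\diff t$, which belongs to $H^1(\R/L\Z)$. Let $\mathcal U$ be the open set of pairs $(\psi,A)$ for which $z$ does not vanish and has degree zero. On $\mathcal U$ we write $z=|z|e^{i\theta}$, with $\theta$ real and periodic, and define
\[
\psi_\theta:=f_T\,\omega e^{i\theta},\qquad\phi:=\psi-\psi_\theta,\qquad\NN^2:=\|\theta'\|_2^2+\|\phi\|_F^2+\eps^{-2}\|h-\eps^2J\|_2^2.
\]
Here $\|\phi\|_F^2:=\|\phi\|_2^2+\|(\nabla+iF)\phi\|_2^2$. The function $\NN$ is continuous on $\mathcal U$ and vanishes at
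\[
(\psi_\star,A_\star):=\big(f_T\,\omega,\,(1+\eps^2J)F\big).
\]

\begin{pro}[\textbf{An energy well}]\label{pro:well}\mbox{}\\
There are $\delta,c,C>0$ such that, for small $\eps$ and all $(\psi,A)\in\mathcal U$ with $\NN\leq\delta$, we have $|z|\geq c$ and
\begin{equation}\label{eq:well}
\G[\psi,A]\geq\G[\psi_\star,A_\star]+c\,\NN^2-C\eps^{1/2}|\log\eps|^2.
\end{equation}
\end{pro}

\begin{proof}
The diamagnetic and Sobolev inequalities give $\|\phi\|_4\leq C\|\phi\|_F$. On the half-cylinder they give
\begin{equation}\label{eq:sob}
\|w\|_4^2+\sup_s\int_0^\infty\diff t\,|w|^2\leq C\|w\|_\alpha^2,\qquad\text{hence}\qquad\|\theta'w\|_2\leq C\|\theta'\|_2\|w\|_\alpha.
\end{equation}

\noindent\textbf{Step 1.} We first treat the induced field. Let $a:=A-F$. Since $\NN\leq1$, we have $\|\curl a\|_2=\|h\|_2\leq C\eps$. The curl-div estimate and the Sobolev and trace inequalities on $\Om$ yield, after scaling,
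\begin{equation}\label{eq:a}
\|a\|_{L^4(\Om_\eps)}+\sup_{\tilde t\leq T}\|a\|_{L^2(\{t=\tilde t\})}\leq C\eps^{1/2}.
\end{equation}
Write $j_F[\psi]:=\im(\bar\psi(\nabla+iF)\psi)$. Then
\[
\G[\psi,A]=\G[\psi,F]+2\int a\cdot j_F[\psi]+\|a\psi\|_2^2+\eps^{-2}\|h\|_2^2.
\]
We have $|\psi_\theta|\leq Ce^{-t}$ and $|(\nabla+iF)\psi_\theta|\leq C(1+|\theta'|)e^{-t}$. By~\eqref{eq:a} and H\"older's inequality, $\|a\psi\|_2=O(\eps^{1/2})$, and replacing $j_F[\psi]$ by
\[
j_F[\psi_\theta]=f_T^2\big(\theta'-x+\tfrac12\eps kt^2\big)\nabla s
\]
changes the integral by $O(\eps^{1/2})$. The same is true if we replace it further by $-xf_T^2e_s$. By Stokes' formula, the circulation of $a$ along $\{t=\tilde t\}$ is $\int_{\Om_\eps}h+O((\eps\tilde t)^{1/2})$. Hence
\[
\int a\cdot j_F[\psi]=-J\int_{\Om_\eps}h+O(\eps^{1/2}).
\]
Completing the square, we obtain
\begin{equation}\label{eq:step1}
\G[\psi,A]=\G[\psi,F]+\eps^{-2}\|h-\eps^2J\|_2^2-J^2|\Om|+O(\eps^{1/2}).
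\end{equation}

\noindent\textbf{Step 2.} We separate the bulk. On $\{t\geq T\}$ we have $\psi=\phi$. The IMS formula and $\chi_1^4+\chi_2^4\leq1$ give
\begin{align}
\G[\psi,F]&\geq\G[\chi_1\psi,F]+\G[\chi_2\phi,F]-CT^{-2}\|\phi\|_2^2\nonumber\\
&\geq\G[\chi_1\psi,F]+c\|\chi_2\phi\|_F^2-CT^{-2}\NN^2.\label{eq:step2}
\end{align}
The second line holds because $\chi_2\phi$ vanishes near the boundary and $\lambda<1$.

\medskip
\noindent\textbf{Step 3.} We flatten the layer. Write $\chi_1\psi=\omega W$ and extend $W$ by zero to the half-cylinder. Then
\[
W=e^{i\theta}(f+w),\qquad w:=e^{-i\theta}\bar\omega\chi_1\phi+f_T-f.
\]
By~\eqref{eq:omega} and~\eqref{eq:sob}, for $\delta$ and $\eps$ small,
\begin{equation}\label{eq:equiv}
\tfrac12\|\chi_1\phi\|_F-O(\eps^\infty)\leq\|w\|_\alpha\leq2\|\chi_1\phi\|_F+O(\eps^\infty).
\end{equation}
Moreover $|z|=\int_0^1(f+w)\,\diff t$. This shows that $w$ satisfies the constraint in~\eqref{eq:stable} and, by~\eqref{eq:sob}, that $|z|\geq\frac12\int_0^1f$.

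The difference $\G[\omega W,F]-\E[W]$ is the integral of a linear combination of
\[
|\dd_tW|^2,\quad|(\dd_s-ix)W|^2,\quad\im\big(\bar W(\dd_s-ix)W\big),\quad|W|^2,\quad|W|^4,
\]
with coefficients that are $O(\eps T^2)$ and independent of $W$. Each of these five quantities differs from its value at $W=f_T$ by $O(L^{1/2})$ in $L^1$, by~\eqref{eq:sob} and the Cauchy-Schwarz inequality. Therefore
\begin{equation}\label{eq:step3}
\G[\chi_1\psi,F]-\G[\psi_\star,F]=\E[W]-\E[f]+O(\eps^{1/2}T^2).
\end{equation}

\noindent\textbf{Step 4.} We expand
\[
\E[W]=\E[f+w]+\int\Big\{2\theta'\im\big(\overline{(f+w)}(\dd_s-ix)(f+w)\big)+\theta'^2|f+w|^2\Big\}
\]
in powers of $(\theta',w)$. The linear terms vanish, by~\eqref{eq:ode} and because $\int\theta'\,\diff s=0$. The quadratic terms are exactly~\eqref{eq:Htheta}. By~\eqref{eq:sob}, the others are bounded by $C(\|\theta'\|_2+\|w\|_\alpha)^3$. Since $\alpha$ is stable, we get for $\delta$ small
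\[
\E[W]-\E[f]\geq c\big(\|\theta'\|_2^2+\|w\|_\alpha^2\big).
\]
We combine this with~\eqref{eq:step2}--\eqref{eq:step3} and $\|\chi_1\phi\|_F^2+\|\chi_2\phi\|_F^2\geq\|\phi\|_F^2$. Applying~\eqref{eq:step1} to both $(\psi,A)$ and $(\psi_\star,A_\star)$ gives~\eqref{eq:well}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:exist}]
The set $\{(\psi,A)\in\mathcal U:\NN\leq\delta\}$ is bounded in $H^1\times H^1$. It is also weakly closed. Indeed, along a weakly convergent sequence the functions $z$ converge uniformly and weakly in $H^1$. Since $|z|\geq c$, the limit lies in $\mathcal U$, and $\theta'$ and $\phi$ converge weakly. So $\G$ attains its minimum on this set, at some pair $(\psi,A)$. By~\eqref{eq:well},
\[
\NN\leq C\eps^{1/4}|\log\eps|<\delta
\]
at this pair, which is therefore a local minimizer. The Cauchy-Schwarz inequality gives $|M-J|\leq|\Om|^{-1/2}\NN$, which is the first part of~\eqref{eq:exist}.

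By~\eqref{eq:apriori}, the function $|\psi|-f_T$ is uniformly Lipschitz. Its $L^2$ norm is at most $\NN$, so it tends to zero uniformly. This is the second part of~\eqref{eq:exist}. In the same way, $\bar\omega\psi-fe^{i\theta}$ is uniformly $\frac12$-H\"older on $\{t\leq1\}$ and small in $L^2$, so it tends to zero uniformly there. Thus $\psi$ does not vanish on the boundary and has the same degree as $\omega e^{i\theta}$, namely $-n$.

Finally, let $\Om$ be a disc and $K\subset I$ compact. We repeat the construction among rotationally equivariant pairs, with $\psi$ equal to a radial function times $e^{-in\varphi}$, where $\varphi$ is the polar angle. In this class $\theta$ is constant and $w$ does not depend on $s$. The mixed term in~\eqref{eq:Huv} then vanishes, so~\eqref{eq:local} and~\eqref{eq:stable} hold in this class for every $\alpha\in I$. We obtain a local minimizer within the class. It is a critical point of $\G$ by the principle of symmetric criticality, and the preceding estimates apply to it unchanged.
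\end{proof}

\end{document}
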